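\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{normalization}[theorem]{Normalization}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Boundary Differentiability for Elliptic Equations on $\gamma$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that solutions of uniformly elliptic equations in nondivergence form with zero Dirichlet data are differentiable at every boundary point of a $\gamma$-convex domain. We give a short proof of this theorem, based on two explicit barriers and the interior H\"older estimate. It needs no iteration, and it does not distinguish corner points from flat points.
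\end{abstract}

\begin{keyword}
Elliptic equations \sep Boundary differentiability \sep Dini condition \sep Barriers
\end{keyword}

\end{frontmatter}

\section{Introduction}

This note concerns the first order behavior at the boundary of solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
Lu:=-a^{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}&=f&&\mbox{in }\Omega,\\
u&=0&&\mbox{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega$ is a bounded domain in $\R^n$, $n\ge2$, the functions $a^{ij}=a^{ji}$ and $f$ belong to $C(\bar\Omega)$, and $\lambda I\le(a^{ij})\le\lambda^{-1}I$ for some $\lambda\in(0,1]$. By a solution we mean a viscosity solution $u\in C(\bar\Omega)$.

On a smooth boundary, differentiability follows from Krylov's $C^{1,\alpha}$ estimate \cite{Kr}. An exterior Dini condition at a point gives a Lipschitz bound there, and is sharp for this purpose; see Safonov \cite{Sa}, who also describes the earlier work of Khimchenko and Kamynin. Li and Wang \cite{LW,LW2} found that differentiability holds on every convex domain. Li and Zhang \cite{LZ} extended this to the $\gamma$-convex domains defined below. They show that the blow-up of the domain at a boundary point is a cone, classify the point as a corner or a flat point, and run a separate iteration for each type.

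Pointwise versions were later obtained by Huang, Li and Wang \cite{HLW}, by Huang, Li and Zhang \cite{HLZ}, and by Wu, Lian and Zhang \cite{WLZ}. The last paper covers fully nonlinear equations and contains the simplest earlier proof that we know. For $\gamma$-convex domains it still takes the classification of boundary points from \cite{LZ} and treats the two types separately. Its tools include Krylov's boundary estimate, the Aleksandrov--Bakelman--Pucci estimate and auxiliary Dirichlet problems for the Pucci operators. For operators in divergence form, related expansions were recently derived from a monotonicity formula in \cite{HPS}.

We recall the definition and the theorem of \cite{LZ}.

\begin{definition}[\textbf{$\gamma$-convexity}]\label{def}
Let $R_0>0$, and let $\gamma:[0,\infty)\to[0,\infty)$ be nondecreasing with
\begin{equation}\label{dini}
\int_0^{R_0}\frac{\gamma(r)}{r^2}\,dr<\infty.
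\end{equation}
The domain $\Omega$ is \emph{$\gamma$-convex} if each $y\in\partial\Omega$ admits a unit vector $\eta_y$ with
\begin{equation}\label{gc}
\eta_y\cdot(x-y)\ge-\gamma(|x-y|)\quad\mbox{for all }x\in\bar\Omega\cap B(y,R_0).
\end{equation}
\end{definition}

In \cite{LZ} the boundary is also required to be continuous. We shall not need this.

\begin{theorem}[Li--Zhang]\label{main}
Let $\Omega$ be $\gamma$-convex, let $u$ solve \eqref{eq}, and let $x_0\in\partial\Omega$. Then there is $\alpha\in\R$ such that
\[
u(x)=\alpha\,\eta_{x_0}\cdot(x-x_0)+o(|x-x_0|)\quad\mbox{as }x\to x_0,\ x\in\bar\Omega.
\]
In particular, $u$ is differentiable at every point of $\partial\Omega$.
\end{theorem}

The idea of the proof is as follows. Take $x_0=0$ and $\eta_{x_0}=e_n$, and let $\alpha\ge0$ be the least slope for which $u\le\alpha x_n+o(|x|)$. Suppose that $\alpha>0$ and that $u$ falls below $\alpha x_n$ by a fixed multiple of $|x|$ at points tending to $0$. Near each such point there is a ball of comparable size which either carries the same deficit or lies outside $\Omega$. In both cases a single comparison lowers the slope, which is impossible.

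\begin{remark}[\textbf{Sources of the argument}]
Choosing an extremal slope and contradicting it with a Hopf barrier is the method of Caffarelli's lemma on the nontangential linear behavior of positive harmonic functions at a boundary point with a touching ball \cite[Lemma 11.17]{CS}. Bounding $u$ by a linear function up to an additive error is the scheme of \cite{LW,LZ}, and the fact that exterior mass lowers the slope underlies the treatment of corners in \cite{LZ,WLZ}. The power functions in our barriers and the dyadic form of \eqref{dini} are classical; see \cite[Lemmas 1.1, 1.2, 1.4 and 3.1]{Sa}. Explicit barriers for Dini domains go back to Khimchenko and Kamynin; ours is a sum of exterior sphere barriers, so that $\gamma$ need not be regularized. The contribution of this note is to combine these ideas so that the iterations and the study of the blow-up of $\Omega$ become unnecessary.
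\end{remark}

Section 2 records two elementary consequences of Definition \ref{def}. Section 3 contains the barriers and the proof of Theorem \ref{main}. The only result quoted in the proof is the interior H\"older estimate of Krylov and Safonov.

\begin{notation}
We write $e_1,\dots,e_n$ for the standard basis, $B(y,r)$ for the open ball with center $y$ and radius $r$, and $B_r=B(0,r)$. Also $t^\pm=\max\{\pm t,0\}$ and $F=\sup_\Omega|f|$. In Section 3, $o(|x|)$ refers to the limit $x\to0$ within $\bar\Omega$.
\end{notation}

\section{Two properties of $\gamma$-convex domains}

\begin{lemma}\label{geom}
Let $\Omega$ be $\gamma$-convex.

\noindent{\rm(i)} As $\delta\to0$,
\[
S(\delta):=\sum_{k=0}^\infty\frac{\gamma(2^{-k}\delta)}{2^{-k}\delta}\to0,\qquad\mbox{and hence}\qquad\frac{\gamma(\delta)}{\delta}\to0.
\]

\noindent{\rm(ii)} There is $s_0>0$ such that, for $y\in\partial\Omega$ and $0<s<s_0$, the ball $B(y,s)$ contains a ball of radius $s/3$ disjoint from $\bar\Omega$.
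\end{lemma}

\begin{proof}
(i) Monotonicity gives $\gamma(t)/t\le2\int_t^{2t}\gamma(r)r^{-2}dr$. Summing, we get $S(\delta)\le2\int_0^{2\delta}\gamma(r)r^{-2}dr$, which tends to $0$ by \eqref{dini}.

(ii) Choose $s_0\le R_0$ so that $\gamma(s)\le s/3$ for $s<s_0$. Every point $x$ of $B(y-\frac23s\eta_y,\frac13s)$ satisfies $|x-y|<s$ and $\eta_y\cdot(x-y)<-s/3\le-\gamma(|x-y|)$. By \eqref{gc}, $x\notin\bar\Omega$.
\end{proof}

\section{Differentiability at a boundary point}

\begin{normalization}
After a rigid motion, $x_0=0$ and $\eta_{x_0}=e_n$, so that
\begin{equation}\label{below}
x_n^-\le\gamma(|x|)\quad\mbox{on }\bar\Omega\cap B_{R_0}.
\end{equation}
Replacing $\gamma(r)$ by $\gamma(r)+r^2$, we may assume that $\gamma(r)>0$ for $r>0$.
\end{normalization}

We use three standard facts.

\medskip
\noindent\textbf{(C)} \emph{Let $D\subset\Omega$ be open and $v\in C^2(D)\cap C(\bar D)$. If $Lv>F$ in $D$ and $u\le v$ on $\partial D$, then $u\le v$ on $\bar D$. The same holds for $-u$.} Indeed, by the definition of a viscosity solution, $u-v$ has no local maximum in $D$.

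\medskip
\noindent\textbf{(H)} (Krylov--Safonov; see \cite[Proposition 4.10]{CC}.) \emph{There are $C,\mu>0$, depending only on $n$ and $\lambda$, such that if $B(y,s)\subset\Omega$, then}
\[
|u(x)-u(y)|\le C\Big(\frac{|x-y|}{s}\Big)^\mu\Big(\sup_{B(y,s)}|u|+s^2F\Big)\quad\mbox{for }x\in B(y,s/2).
\]

\noindent\textbf{(P)} \emph{For each invertible matrix $A$ there is $p=p(n,\lambda,A)\ge1$ such that, for all $b\in\R^n$ and $r>0$,}
\[
-L\big(|Ax/r-b|^{-p}\big)\ge r^{-2}|Ax/r-b|^{-p-2}\quad\mbox{where }Ax/r\ne b.
\]
Indeed, with $\zeta=Ax/r-b$ and $\tilde a=A(a^{ij})A^T$, the left side equals
\[
p\,r^{-2}|\zeta|^{-p-2}\Big((p+2)\frac{\tilde a\zeta\cdot\zeta}{|\zeta|^2}-\operatorname{tr}\tilde a\Big),
\]
and the eigenvalues of $\tilde a$ lie between positive constants depending only on $\lambda$ and $A$.

\subsection{The two barriers}

The first barrier is a supersolution which equals $x_n$ to first order and, unlike $x_n$, is nonnegative on $\bar\Omega$ near $0$.

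\begin{lemma}\label{barrier}
There exist $\delta>0$ and $w\in C(\bar\Omega\cap\bar B_\delta)\cap C^2(\Omega\cap B_\delta)$ such that
\begin{equation}\label{w}
\inf_{\Omega\cap B_\delta}Lw>0,\qquad 2w(x)\ge x_n^++\gamma(|x|),\qquad w(x)=x_n+o(|x|).
\end{equation}
\end{lemma}

\begin{proof}
1. Take $p$ from (P) with $A=I$, and put
\[
\psi(y)=1-|y+e_n|^{-p},\qquad K=\{y:y_n\ge-|y|/8\}.
\]
On $K$, the quantity $|y+e_n|^2=1+2y_n+|y|^2$ is at least $1-|y|/4+|y|^2$. It is therefore at least $63/64$ on $K$, and at least $9/8$ if also $|y|\ge1/2$. It is always at least $1-2y_n^-$. Hence there are $c_0,C_0>0$ such that, on $K$,
\begin{equation}\label{psi}
|\psi(y)|\le C_0|y|,\qquad\psi(y)\ge-C_0y_n^-,\qquad\psi(y)\ge c_0\ \mbox{ if }|y|\ge1/2,
\end{equation}
and $|y|^j|D^j\psi(y)|\le C_0$ for $j=0,1,2$.

By Lemma \ref{geom}(i) and \eqref{below}, we can fix $\delta<R_0$ so small that $\bar\Omega\cap\bar B_\delta\subset K$ and $S=S(\delta)$ satisfies $2C_0S\le c_0$ and $4pS\le c_0$. With $t_k=2^{-k}\delta$, define
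\[
W(x)=\sum_{k=0}^\infty\gamma(t_k)\,\psi(x/t_k),\qquad x\in\bar\Omega\cap\bar B_\delta.
\]
For $j=0,1,2$, the derivatives of order $j$ of the $k$th term are bounded by $C_0\gamma(t_k)|x|^{-j}$. So $W$ is continuous, and in $\Omega\cap B_\delta$ it is $C^2$ and can be differentiated termwise. By (P), $L$ applied to each term is positive, and the term $k=0$ gives $LW\ge2^{-p-2}\delta^{-2}\gamma(\delta)$.

2. Given $x\ne0$, choose $k$ with $t_k/2<|x|\le t_k$. Apply the third inequality of \eqref{psi} to this term and the second to all the others. Using \eqref{below}, we obtain
\[
W(x)\ge c_0\gamma(|x|)-C_0Sx_n^-\ge\frac{c_0}2\gamma(|x|).
\]

3. Since $\psi(y)=py_n+o(|y|)$, dominated convergence gives
\[
\frac{W(x)-pSx_n}{|x|}=\sum_{k=0}^\infty\frac{\gamma(t_k)}{t_k}\cdot\frac{\psi(x/t_k)-px_n/t_k}{|x/t_k|}\to0\quad\mbox{as }x\to0,
\]
the second factor in each term being bounded by $C_0+p$.

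Now set
\[
w=\frac{x_n+4W/c_0}{1+4pS/c_0}.
\]
The denominator is at most $2$, and the numerator is at least $x_n+2\gamma(|x|)\ge x_n^++\gamma(|x|)$. Thus steps 1--3 give the three assertions of \eqref{w}.
\end{proof}

The second barrier is Hopf's, on an ellipsoid tangent to $\{x_n=0\}$ at the origin.

\begin{lemma}[\textbf{Lowering the slope}]\label{key}
Let $\alpha>0$ and $u\le\alpha x_n+o(|x|)$. Suppose that there are $z\in\R^n$ with $z_n>0$, numbers $\rho,\varepsilon>0$, and a sequence of positive numbers $r_k\to0$ such that
\begin{equation}\label{gap}
u(x)\le\alpha x_n-\varepsilon r_k\quad\mbox{for all }x\in\bar\Omega\cap B(r_kz,\rho r_k).
\end{equation}
(These sets may be empty.) Then $u\le\alpha'x_n+o(|x|)$ for some $\alpha'\in(0,\alpha)$.
\end{lemma}

\begin{proof}
1. Let $A$ be the matrix with $Ae_i=e_i$ for $i<n$ and $Az=e_n$, so that $(Ay)_n=y_n/z_n$. Take $p$ from (P) for this $A$, and put
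\[
q(y)=|Ay-e_n|=|A(y-z)|,\qquad\varphi=q^{-p}-1.
\]
Then $q(0)=1$ and $\varphi(y)=py_n/z_n+O(|y|^2)$. Fix $\sigma\in(0,1)$ with $\{q\le\sigma\}\subset B(z,\rho)$. Since $1-q(y)\le y_n/z_n$, the mean value theorem gives
\begin{equation}\label{phi}
\varphi(y)\le C_1y_n^+\quad\mbox{on }\{q\ge\sigma\},\qquad C_1:=p\,\sigma^{-p-1}/z_n.
\end{equation}
Fix $c>0$ with $cC_1\le\alpha/2$ and $c\sigma^{-p}\le\varepsilon$.

2. For $r=r_k$, and with $w$ from Lemma \ref{barrier}, let
\[
D=\{x\in\Omega:\sigma<q(x/r)<2\},\qquad v(x)=\alpha w(x)-cr\varphi(x/r).
\]
On $\bar D$ we have $|x|\le Cr$ with $C$ independent of $k$. So we can fix $k$ so large that $\bar D\subset B_\delta$, $c2^{-p-2}/r>F$, and
\[
u\le\alpha x_n+cr/4,\qquad\alpha w\ge\alpha x_n-cr/4\qquad\mbox{on }\bar D.
\]
By (P) and $Lw>0$, we have $Lv\ge c2^{-p-2}/r>F$ in $D$. We check that $v\ge u$ on the three parts of $\partial D$.
\begin{itemize}
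\item On $\partial\Omega$, \eqref{w} and \eqref{phi} give $v\ge(\alpha/2-cC_1)x_n^+\ge0=u$.
\item Where $q(x/r)=2$, we have $\varphi(x/r)\le-1/2$, so $v\ge\alpha x_n+cr/4\ge u$.
\item Where $q(x/r)=\sigma$, we have $v\ge\alpha x_n-c\sigma^{-p}r\ge\alpha x_n-\varepsilon r\ge u$ by \eqref{gap}.
\end{itemize}
By (C), $u\le v$ on $\bar D$. Since $q(0)=1$, the set $\bar D$ contains all points of $\bar\Omega$ near $0$. As $r$ is now fixed, it follows that
\[
u(x)\le v(x)=(\alpha-cp/z_n)\,x_n+o(|x|).
\]
Finally, $0<cp/z_n\le cC_1\le\alpha/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

1. By \eqref{w}, for large $M$ we have $L(Mw)>F$ in $\Omega\cap B_\delta$ and $Mw\ge|u|$ on the boundary of this set. Hence (C) gives
\begin{equation}\label{lip}
|u|\le Mw=Mx_n+o(|x|).
\end{equation}
The function $t\mapsto\limsup_{x\to0}(u(x)-tx_n)/|x|$ is continuous, and it is nonpositive at $t=M$. So there is a least $\alpha\ge0$ with $u\le\alpha x_n+o(|x|)$. Let $\beta\ge0$ be the corresponding number for $-u$. Then
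\begin{equation}\label{two}
-\beta x_n-o(|x|)\le u(x)\le\alpha x_n+o(|x|).
\end{equation}
If $\alpha=\beta=0$, we are done. Otherwise, replacing $(u,f)$ by $(-u,-f)$ if necessary, we may assume that $\alpha>0$. We claim that $u=\alpha x_n+o(|x|)$.

2. If not, there are $\varepsilon>0$ and points $x^k\in\bar\Omega\setminus\{0\}$ with $r_k:=|x^k|\to0$ and
\[
u(x^k)\le\alpha x^k_n-2\varepsilon r_k.
\]
We may assume that $x^k/r_k\to\xi$. The left inequality in \eqref{two} gives $(\alpha+\beta)\xi_n\ge2\varepsilon$, so $s:=\xi_n/4$ is positive. After passing to a subsequence, one of the following two cases holds for all $k$.

\medskip
\noindent\textbf{Case 1:} $B(x^k,sr_k)\subset\Omega$. By \eqref{lip}, $|u|\le Cr_k$ on this ball. So (H) gives a small $\rho>0$, independent of $k$, such that $u-\alpha x_n$ differs from its value at $x^k$ by at most $\varepsilon r_k$ on $B(x^k,2\rho r_k)$. For large $k$ this ball contains $B(r_k\xi,\rho r_k)$. Thus \eqref{gap} holds with $z=\xi$.

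\medskip
\noindent\textbf{Case 2:} $B(x^k,sr_k)$ contains a point of $\partial\Omega$. By Lemma \ref{geom}(ii), for large $k$ the ball $B(x^k,2sr_k)$ contains a ball $B(r_kz^k,sr_k/3)$ disjoint from $\bar\Omega$. Along a subsequence $z^k\to z$, and $z_n\ge\xi_n-2s>0$. For large $k$ the set $\bar\Omega\cap B(r_kz,sr_k/6)$ is empty. Thus \eqref{gap} holds with $\rho=s/6$.

\medskip
In either case Lemma \ref{key} contradicts the minimality of $\alpha$. This proves the claim and the theorem.\qed

\begin{remark}
The same proof gives the following extensions.

(i) At boundary points other than $x_0$, condition \eqref{gc} entered only through Lemma \ref{geom}(ii), where $1/3$ can be replaced by any fixed positive number. So $u$ is differentiable at $x_0$ whenever \eqref{gc} holds at $y=x_0$ and the boundary points near $x_0$ have such exterior balls, as they do in a Lipschitz domain. Condition \eqref{gc} at $x_0$ alone is not sufficient, by the counterexample in \cite{HLZ}.

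(ii) The equation entered only through (C) and (H), and (P) holds for every coefficient matrix with eigenvalues in $[\lambda,\lambda^{-1}]$. Hence the proof applies to the Pucci class $S^*$ of \cite{CC} with bounded right-hand side.

(iii) Suppose that $u=g$ on $\partial\Omega$, where $|g-\ell|\le\gamma(|x|)$ near $0$ for some affine function $\ell$. Subtract $\ell$ from $u$. Then \eqref{lip} still holds, if $\delta$ is small and $M\ge2$ is large. In Lemma \ref{key}, use the barrier $w$ built from $\max\{1,2/\alpha\}\gamma$ instead of $\gamma$. This gives $v\ge\gamma(|x|)\ge u$ on $\partial\Omega\cap\partial D$, and nothing else changes.

On $\gamma$-convex domains, (ii) and (iii) are contained in \cite{WLZ}, where certain unbounded $f$ are also allowed. Like Theorem \ref{main} itself, our argument is qualitative: it does not give the additional decay rate at corner points in \cite[Theorem 3.3]{LZ}.
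\end{remark}

\end{document}
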